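# A zero-energy proof of Gutt's computation of positive $S^1$-equivariant symplectic homology

Claude

*Autonomous unpublished manuscript*

**Abstract.** Gutt proved that the rational positive $S^1$-equivariant symplectic homology of a Liouville domain is freely generated by the good closed Reeb orbits when their indices form a lacunary set. The hard step is to find the contribution of a single orbit, which is usually done by Morse–Bott analysis of Floer trajectories. We obtain it from a one-line energy estimate. Every solution that we count is stationary.

## 1. Introduction

Let $(W,\lambda)$ be a Liouville domain of dimension $2n$. Put $M=\partial W$, $\alpha_0=\lambda|_M$ and $\xi=\ker\alpha_0$. A *contact form* means a positive function times $\alpha_0$. As in [G], we assume that $c_1(W)$ vanishes on tori, and we fix a reference framing in each free homotopy class of loops. Every nondegenerate closed Reeb orbit $\gamma$, contractible or not, then has a Conley–Zehnder index $\mu(\gamma)$.

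If $\gamma$ is the $k$-fold cover of a simple orbit $\gamma_0$, put
$$\sigma(\gamma)=(-1)^{\mu(\gamma)-\mu(\gamma_0)}.$$
The orbit is *good* if $\sigma=1$ and *bad* otherwise. A set of integers is *lacunary* if it contains no two consecutive numbers.

**Theorem 1** ([G, Theorem 1.1]). *Let $\alpha$ be any nondegenerate contact form for $\xi$ whose good orbits have a lacunary set of indices. Then*
$$SH^{S^1,+}(W;\mathbb Q)\cong\bigoplus_{\gamma\ \mathrm{good}}\mathbb Q\langle\gamma\rangle,\qquad \deg\gamma=\mu(\gamma).$$

**Corollary 2** ([G, Theorem 1.3]). *Let $W_0,W_1$ be two such Liouville fillings of the same contact manifold. Suppose that it has a nondegenerate contact form whose good orbits have a lacunary set of indices. Then $SH^{S^1,+}(W_0;\mathbb Q)\cong SH^{S^1,+}(W_1;\mathbb Q)$, with the degrees of generators shifted by even numbers.*

The corollary follows by applying Theorem 1 to both fillings, since a change of framing changes an index by an even number. The statement in [G] does not specify framings. We read its hypothesis as holding for the framings that grade each of the two groups, which is what the proof there uses. This is automatic when all good indices have the same parity, the case for which that proof is written.

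### Previous proofs

After a small perturbation, an orbit $\gamma=\gamma_0^k$ gives two Floer generators $x,y$, of degrees $\mu(\gamma)$ and $\mu(\gamma)+1$. The substance of Theorem 1 is the value on them of the Floer differential $\varphi_0$ and of the BV operator $\varphi_1$:
$$\varphi_0y=\pm(1-\sigma)\,x,\qquad \varphi_1x=\pm(1+\sigma+\dots+\sigma^{k-1})\,y.\tag{1}$$

Gutt quotes (1) from Bourgeois–Oancea [BO1, BO2] and Zhao [Z]. These computations rest on identifying Floer trajectories with Morse trajectories on the circle of orbits as the perturbation tends to zero [CFHW, BO1]. Gutt then uses a lower energy bound and a spectral sequence. He passes from $\alpha_0$ to $\alpha$ by constructing equivariant transfer maps.

Ginzburg–Gürel [GG] and Kwon–van Koert [KvK] obtain more general statements from equivariant versions of the Morse–Bott computation of local Floer homology (compare [P]). The same identification of trajectories is then contained in that computation. Fender [F] treats simple, possibly degenerate, orbits by a Künneth argument.

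### What is new

The statements are known. The new contribution, to my knowledge, is the following proof of (1).

The operator $\varphi_1$ has to raise the action from that of $x$ to that of $y$. This increase is exactly the largest that the energy identity allows. Hence all solutions have zero energy, and there are visibly $k$ of them. The linearized energy identity shows that they are regular for every almost complex structure. A single one of them is a chain homotopy between $1$ and $\sigma$, and this determines $\varphi_0$.

No nonstationary trajectory has to be found, counted or oriented. The proof uses no Morse–Bott gluing or adiabatic limit, no local Floer homology, no spectral sequence and no transfer maps. Its Floer-theoretic input is the definition of the theory, recalled in §2.

Several auxiliary ideas are borrowed, and are proved below where needed. The perturbation is from [CFHW], the sign $\sigma$ is from [BM], and the bent Hamiltonians of §5 follow [V]. Zero-energy arguments for ordinary chain maps are familiar, for instance from [KL, AS].

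## 2. Definitions and standard facts

**Hamiltonians.** The completion $\widehat W$ contains the symplectization of $M$. A contact form $\alpha$ defines a radial function $\rho$ there by $\lambda=\rho\alpha$, and we set $\rho=0$ elsewhere. Write $r$ for the radial function of $\alpha_0$, so that $W=\{r\le1\}$. The Reeb periods of any contact form make up a closed, nowhere dense set with a positive lower bound.

A Hamiltonian is *admissible* if it equals $br+\mathrm{const}$ at infinity, where the slope $b>0$ is not a period of $\alpha_0$. Almost complex structures $J$ are compatible with $d\lambda$ and cylindrical at infinity. We use
$$\iota_{X_G}d\lambda=-dG,\qquad \mathcal A_G(x)=\int x^*\lambda-\int_0^1G(\theta,x(\theta))\,d\theta .$$
An orbit of a Hamiltonian means a 1-periodic orbit. Its degree $|x|$ is its Conley–Zehnder index, normalized so that a small positive definite quadratic form on $\mathbb R^2$ has index $1$. These are the conventions of [G] with loops reversed. A nonconstant orbit of an increasing function $h(\rho)$ runs along a Reeb orbit of period $h'(\rho)$ and has action $\rho h'(\rho)-h(\rho)$.

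For a homotopy $(G_s,J_s)$, the continuation equation is $\partial_sv=-\nabla\mathcal A_{G_s}(v)$, with the gradient taken in the $L^2$ metric of $J_s$. A solution from $x_-$ to $x_+$ satisfies the *energy identity*
$$\iint|\partial_sv|^2=\mathcal A_{G_-}(x_-)-\mathcal A_{G_+}(x_+)-\iint(\partial_sG_s)(\theta,v)\,d\theta\,ds.\tag{2}$$
We denote rotations by $x^\tau(\theta)=x(\theta-\tau)$ and $G^\tau(\theta,p)=G(\theta-\tau,p)$.

**Signs** [A, §1.4 and §2.2]. The orientation line $o(x)$ of a nondegenerate orbit is the determinant line of a Cauchy–Riemann operator on the plane, with a cylindrical end asymptotic to the Hessian at $x$. The index of this operator is $n+|x|$ modulo 2. Up to positive scaling, the line is independent of choices, including $J$.

Rotating the plane identifies the line $o(x^\tau)$ for $G^\tau$ with the line $o(x)$ for $G$. An isolated regular solution induces an isomorphism between the lines at its ends, and this is its sign. The sign is unchanged when the linearized operator is deformed through invertible operators.

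**The equivariant complex** [S, §8b], [BO2, §2], [G, §3.1]. Let $H$ be autonomous and admissible. Let $I$ be an open interval whose endpoints are not critical values of $\mathcal A_H$. Choose a small compactly supported perturbation $G=H+f$ whose orbits with action in $I$ are nondegenerate. They generate $CF^I(G)$. The equivariant complex is
$$\mathbb Q[u]\otimes CF^I(G),\qquad |u|=2,\qquad \partial(u^lx)=\sum_{j\le l}u^{l-j}\varphi_jx,$$
where $\varphi_j$ has degree $2j-1$ and $\varphi_0$ is the Floer differential.

To define the $\varphi_j$, extend $G$ and $J$ to equivariant, shift-invariant families over $z\in S^\infty$. Following the join construction of [BO2], we take
$$G_z=H+\sum_j\psi(|z_j|^2)\,f^{\tau_j},\qquad z_j=|z_j|e^{2\pi i\tau_j}.$$
Here $\psi$ is smooth and nondecreasing, vanishes on $[0,\frac13]$, and satisfies $\psi(1-t)=1-\psi(t)$. The coefficient of $y$ in $\varphi_jx$ counts continuation solutions from $x$ to $y^\tau$ over the standard gradient lines in $S^\infty$ from the basis vector $e_j$ to the points $e^{2\pi i\tau}e_0$.

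For $j=1$ these lines are $(e^{2\pi i\tau}\sin\phi(s),\cos\phi(s),0,\dots)$, with $\phi$ increasing from $0$ to $\pi/2$. Thus $\varphi_1$ counts pairs $(\tau,v)$, where $\tau\in\mathbb R/\mathbb Z$ and $v$ is a solution from $x$ to $y^\tau$ for
$$G_{s,\tau}=H+(1-\beta(s))f+\beta(s)f^\tau.\tag{3}$$
The function $\beta=\psi(\sin^2\phi)$ is nondecreasing from $0$ to $1$.

The homology $E^I(H)$ of this complex is independent of the small perturbation and of the other choices. It has the usual formal properties of filtered Floer homology (see [V], [BO2, §2], [GG, §2]).

* **(E1)** For $a<b<c$ there is an exact triangle $E^{(a,b)}\to E^{(a,c)}\to E^{(b,c)}$ whose connecting map has degree $-1$.
* **(E2)** For $H\le H'$ there are functorial continuation maps $E^I(H)\to E^I(H')$, compatible with (E1). On the subcomplex $1\otimes CF^I$ they are the ordinary continuation maps.
* **(E3)** Such a map is an isomorphism if $H$ and $H'$ are joined by a monotone path of constant slope along which the endpoints of $I$ are never critical values.

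Fix $\varepsilon>0$ smaller than every period of the contact forms under consideration, and write $E^+=E^{(\varepsilon,\infty)}$. For compact $K\subset\widehat W$ put
$$S(K)=\varinjlim_{H|_K<0}E^+(H).$$
By definition, $SH^{S^1,+}(W;\mathbb Q)=S(W)$. For $K'\subset K$, the inclusion of directed sets gives a functorial map $S(K)\to S(K')$.

## 3. A single orbit

Throughout this section we make the following assumption.

> $(*)$ The orbits of $H$ with action in $I$ are the rotations of a single loop $x$. This loop runs along a nondegenerate Reeb orbit $\gamma=\gamma_0^k$ of $\alpha$, with $\gamma_0$ simple. Near its image, $H=h(\rho)$ with $h''>0$.

Put $A=\mathcal A_H(x)$ and $\sigma=\sigma(\gamma)$. On a tubular neighbourhood of the image of $x$, choose an $\mathbb R/\mathbb Z$-valued function $q$ with $q(x(\theta))=k\theta$, such that $dq$ vanishes on $\xi$ and $\partial_\rho$ along $x$. Let $0\le\chi\le1$ be a cutoff supported in this neighbourhood and equal to $1$ near the image of $x$. Set
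$$F(\theta,p)=\chi(p)\cos2\pi\big(q(p)-k\theta\big),\qquad G=H+\delta F,\qquad y=x^{1/(2k)}.$$
Then $|F|\le1$, $F^{1/k}=F$ and $F^{1/(2k)}=-F$. Since $F=1$ along $x$ and $F=-1$ along $y$, the differential $dF$ vanishes along both loops. So both are orbits of $G$, and
$$\mathcal A_G(x)=A-\delta,\qquad \mathcal A_G(y)=A+\delta.$$

**Lemma 3.** *For small $\delta>0$, the loops $x$ and $y$ are the only orbits of $G$ with action in $I$. They are nondegenerate, of degrees $\mu(\gamma)$ and $\mu(\gamma)+1$. Rotation by $1/k$ acts on $o(x)$ and $o(y)$ by $\sigma$.*

*Proof.* Along either loop, the linearized flow of $G$ splits into two summands. One is the linearized Reeb flow on $\xi$. The other, on the plane spanned by $\partial_\rho$ and the Reeb field, is the flow of the constant quadratic form
$$\tfrac12h''\,d\rho^2\mp2\pi^2\delta\,dq^2,$$
with the upper sign for $x$. For $x$ this summand is hyperbolic, of index $0$. For $y$ it is elliptic with a small positive angle, of index $1$. This gives nondegeneracy and the degrees.

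For $\delta=0$ the second summand is a nontrivial shear, so the Hessian of $\mathcal A_H$ at $x$ has kernel $\mathbb R\dot x$. By Arzelà–Ascoli, the orbits of $G$ with action in $I$ approach the circle $\{x^\tau:\tau\in\mathbb R/\frac1k\mathbb Z\}$ as $\delta\to0$. The implicit function theorem, applied transversally to this circle, identifies them with the critical points of a function on the circle of the form $A-\delta\cos2\pi k\tau+O(\delta^2)$, with error measured in $C^2$. There are exactly two.

For the last claim, take $J$ autonomous and use a framing pulled back from $\gamma_0$. By the splitting above, the Hessian operator at $x$ (respectively $y$) is the $k$-fold cover of one with Conley–Zehnder index $\mu(\gamma_0)$ (respectively $\mu(\gamma_0)+1$). Cap the latter by an operator $D_1$ on the plane that equals $\bar\partial$ near the origin. Let $D_k$ be its pullback under $w\mapsto w^k$.

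Rotation by $1/k$ is a generating deck transformation $g$. The $g$-invariant parts of $\ker D_k$ and $\operatorname{coker}D_k$ are $\ker D_1$ and $\operatorname{coker}D_1$, because invariant holomorphic functions and holomorphic 1-forms near the origin descend. A linear map $g$ of finite order on a real vector space $V$ has determinant $(-1)^{\dim V-\dim V^g}$. So $g$ acts on $\det D_k$ by $(-1)^{\operatorname{ind}D_k-\operatorname{ind}D_1}=\sigma$. $\square$

Fix such a $\delta$, and take $f=\delta F$ in (3). The next lemma is the main point.

**Lemma 4.** *For every choice of almost complex structures $J_{s,\tau}$, the pairs $(\tau,v)$ with $v$ a solution for $G_{s,\tau}$ from $x$ to $y^\tau$ are exactly*
$$v(s,\cdot)\equiv x,\qquad \tau=\tfrac1{2k},\ \tfrac3{2k},\ \dots,\ \tfrac{2k-1}{2k}.$$
*Each is a regular point of the moduli space of pairs.*

*Proof.* We have $\partial_sG_{s,\tau}=\delta\beta'(F^\tau-F)\ge-2\delta\beta'$. By (2),
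$$\iint|\partial_sv|^2\le(A-\delta)-(A+\delta)+2\delta=0.$$
Hence $v\equiv x=y^\tau$, which forces $\tau$ to be one of the listed values. Conversely, for these values $G_{s,\tau}=H+\delta(1-2\beta)F$ has $x$ as an orbit for every $s$, so $v\equiv x$ is a solution.

The linearized operator for pairs has index $|x|-|y|+1=0$, so it suffices to prove that it is injective. Replace $\tau$ by $\tau+\nu$. The target orbit becomes $x^\nu$, and the action of a loop $w$ near $x$ becomes
$$\mathcal A_H(w)-\delta(1-\beta)\int\cos2\pi\big(q(w)-k\theta\big)\,d\theta+\delta\beta\int\cos2\pi\big(q(w)-k\theta+k\nu\big)\,d\theta .$$
As a function of $(w,\nu)$ this is critical at $(x,0)$, with quadratic part
$$Q_s(\zeta,\nu)=\tfrac12d^2\mathcal A_H(x)(\zeta,\zeta)+2\pi^2\delta\Big((1-\beta)\|dq(\zeta)\|^2-\beta\|dq(\zeta)+k\nu\|^2\Big).$$
The norms are $L^2$ norms in $\theta$.

An element of the kernel is therefore a pair $(\zeta(s),\nu)$ satisfying
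$$\partial_s\zeta=-\nabla_\zeta Q_s(\zeta,\nu),\qquad \zeta(-\infty)=0,\qquad \zeta(+\infty)=-\nu\dot x,$$
with exponential convergence at both ends. The variation of $J$ contributes nothing, because the gradient of the action vanishes at $x$.

Since $dq(\dot x)=k$ and $\dot x\in\ker d^2\mathcal A_H(x)$, the quantity $Q_s(\zeta(s),\nu)$ tends to $0$ at both ends. On the other hand,
$$\frac d{ds}Q_s(\zeta(s),\nu)=-\|\partial_s\zeta\|^2-2\pi^2\delta\beta'\Big(\|dq(\zeta)\|^2+\|dq(\zeta)+k\nu\|^2\Big)\le-\|\partial_s\zeta\|^2 .$$
So $\zeta$ is independent of $s$. Its two limits give $\zeta=0$ and $\nu=0$. $\square$

We record two further consequences of this reasoning.

**(a)** Let a nondecreasing homotopy of Hamiltonians be independent of $s$ near a nondegenerate orbit. By (2), the only solution from that orbit to itself is stationary. It is regular for all $J_s$, by the argument above with $Q$ independent of $s$ and no parameter $\nu$. Deforming $J_s$ to a constant family shows that it induces the identity on the orientation line.

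**(b)** In Lemma 4 and in (a), the same estimate bounds the total energy of a broken solution by zero, so there are no broken solutions. By Floer compactness and regularity, these counts are unchanged by a small perturbation of the data that makes all other moduli spaces regular.

**Proposition 5.** *The formulas (1) hold in $CF^I(G)$, even over $\mathbb Z$. If $\gamma$ is good, then $E^I(H)$ is one-dimensional, generated by $1\otimes x$ in degree $\mu(\gamma)$. If $\gamma$ is bad, then $E^I(H)=0$.*

*Moreover, suppose that $H\le H'$ both satisfy $(*)$ for the same $I$ and $x$, and agree near the image of $x$. Then $E^I(H)\to E^I(H')$ is an isomorphism.*

*Proof.* Since $G_{s,\tau+1/k}=G_{s,\tau}$, the $k$ solutions of Lemma 4 have the same linearized problem, except for $J$. The space of choices of $J$ is contractible, and every choice gives an invertible operator. So the $k$ solutions induce the same isomorphism from $o(x)$ to their common target line $o(y^\tau)$. For consecutive values of $\tau$, the identifications $o(y^\tau)\cong o(y)$ differ by rotation through $1/k$, that is, by $\sigma$. Hence
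$$\varphi_1x=\pm(1+\sigma+\dots+\sigma^{k-1})\,y.$$

Let $\Phi_\tau:CF^I(G)\to CF^I(G^\tau)\cong CF^I(G)$ be continuation along $G_{s,\tau}$, followed by rotation back. For $\tau=0$ and $\tau=1/k$ we have $G_{s,\tau}=G$. So (a) and Lemma 3 give $\Phi_0=1$ and $\Phi_{1/k}=\sigma$.

Counting pairs $(\tau,v)$ with $\tau\in[0,1/k]$ gives the usual chain homotopy $P$ between these two continuation maps:
$$\varphi_0P+P\varphi_0=\pm(1-\sigma).$$
Exactly one solution of Lemma 4 has $\tau$ in this interval, so $Px=\pm y$. Also $\varphi_0x=0$ for degree reasons. Evaluating on $x$ gives $\varphi_0y=\pm(1-\sigma)x$, which completes (1).

All other matrix entries of all the $\varphi_j$ vanish for degree reasons. If $\gamma$ is good, the differential is $u^lx\mapsto\pm k\,u^{l-1}y$ for $l\ge1$, and only $1\otimes x$ survives. If $\gamma$ is bad, then $k$ is even because $\sigma^k=1$. The differential is then $u^ly\mapsto\pm2u^lx$, and the complex is acyclic.

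For the last statement, perturb $H$ and $H'$ by the same $\delta F$ and interpolate linearly. By (a) and (E2), the continuation map sends $1\otimes x$ to $1\otimes x$. $\square$

## 4. Proof of Theorem 1 for $\alpha=\alpha_0$

Here $\rho=r$. We write $\rho$ so that the argument can be reused in §5.

**Step 1: a cofinal sequence.** This step does not use nondegeneracy.

Fix a smooth $h:\mathbb R\to\mathbb R$ with $h=-\varepsilon/2$ on $(-\infty,0]$, $h''>0$ on $(0,\infty)$, and $h'\to\infty$. Choose positive numbers $a_j\uparrow\infty$ that are not periods of $\alpha$. Let $h_1\le h_2\le\cdots$ be convex functions obtained by continuing $h$ linearly with slope $a_j$, smoothing within a range of slopes that contains no period. For $c\ge1$ and $0<t\le1$ put
$$H_j^{c,t}=t\,h_j\big((\rho-c)/t\big).$$

Convexity gives $wh_j'(w)-h_j(w)\ge\varepsilon/2$ for all $w$. Hence $H_j^{c,t}$ is nondecreasing in $j$ and nonincreasing in $c$ and $t$. Its constant orbits have action $t\varepsilon/2<\varepsilon$. Its other orbits form one circle for each Reeb orbit of period $T<a_j$. If $h'(w)=T$, this circle has action
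$$cT+t\big(wT-h(w)\big)>\varepsilon,$$
which is strictly increasing in $T$. In particular $\varepsilon$ is never a critical value. By (E3), decreasing $c$ or $t$ induces an isomorphism on $E^+$.

The sequence $H_j^{c,1/j}$ is cofinal among admissible Hamiltonians that are negative on $\{\rho\le c\}$. Indeed, any such Hamiltonian is at most $B(\rho-c)_+-\eta$ for some $B,\eta>0$. For all large $j$ we have $h_j(w)\ge Bw_+-B'$ with $B'$ independent of $j$, and so $H_j^{c,1/j}\ge B(\rho-c)_+-B'/j$. It follows that
$$S(\{\rho\le c\})\xrightarrow{\ \cong\ }S(\{\rho\le1\})\cong\varinjlim_jE^+(H_j^{1,1}).\tag{4}$$

**Step 2: separating the actions.** Now let $\alpha$ be nondegenerate. There are finitely many Reeb orbits below any given period, and the corresponding Hamiltonian orbits have disjoint images.

Near each of these images, add to $H_j^{1,1}$ a small nonnegative bump function that is constant on a neighbourhood of the image. Take the bumps to have disjoint supports and to be independent of $j$. Small enough bumps create no new orbits: by Arzelà–Ascoli these would lie near the old ones, where the vector field is unchanged. Choose their heights so that all circles have different actions, still ordered by period when the periods differ.

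Call the result $H_j$. Then $H_j\le H_{j+1}$, and by (E3) we may use $H_j$ in (4). Number the Reeb orbits by their actions, and choose levels
$$\varepsilon=d_0<A_1<d_1<A_2<d_2<\cdots.$$
The orbits of $H_j$ with action above $\varepsilon$ are the first $m_j$ circles, for some $m_j$. Near these circles $H_{j+1}=H_j$.

**Step 3: adding one orbit at a time.** Let $\Lambda$ be the set of indices of good orbits. For $i\le m_j$, Proposition 5 computes $E^{(d_{i-1},d_i)}(H_j)$, and this group is supported in degrees in $\Lambda$. By (E1) and induction, so is $E^{(\varepsilon,d_i)}(H_j)$. Since $\Lambda$ is lacunary, every connecting map vanishes, and we have exact sequences
$$0\to E^{(\varepsilon,d_{i-1})}(H_j)\to E^{(\varepsilon,d_i)}(H_j)\to E^{(d_{i-1},d_i)}(H_j)\to0 .$$
Thus $E^+(H_j)$ has one basis element, of degree $\mu(\gamma)$, for each good orbit $\gamma$ of period less than $a_j$.

By the last part of Proposition 5 and the five lemma, continuation maps $E^+(H_j)$ isomorphically onto the subspace $E^{(\varepsilon,d_{m_j})}(H_{j+1})$ of $E^+(H_{j+1})$. So each basis extends to the next one. By (4),
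$$S(\{\rho\le1\})\cong\bigoplus_{\gamma\ \mathrm{good}}\mathbb Q\langle\gamma\rangle.\tag{5}$$
For $\alpha=\alpha_0$ this is Theorem 1. $\square$

## 5. Proof of Theorem 1 for any contact form

Multiply $\alpha$ by a constant so that $\rho\le r\le C\rho$ for some $C\ge1$. This changes neither the Reeb orbits nor their indices. Take $\varepsilon$ below all periods of $\alpha$ and $\alpha_0$, and restrict to $1\le c\le C$.

The only obstacle to repeating §4 is that $H_j^{c,t}$ is linear in $\rho$ rather than in $r$ at infinity. We bend it far out, creating only orbits of negative action, which $E^+$ does not see.

Choose $b_j\uparrow\infty$, not periods of $\alpha_0$, with $0<b_j<a_j/C$. Fix $j$ and write $a=a_j$, $b=b_j$. Choose $0<a'<a$ so that $[a',a]$ contains no period of $\alpha$. For large $R$ put $L=\ell(\rho)+m(r)$, where $\ell$ and $m$ are smooth and:

* $\ell$ is concave, equals $a\rho$ for $\rho\le R$, and is constant for $\rho\ge R+1$;
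* $m$ is convex, vanishes for $r\le C(R+1)$, and has slope $b$ for $r\ge C(R+2)$.

Where $r\ge C(R+1)$ we have $\rho\ge R+1$, so the two summands vary in disjoint regions. In that region,
$$L\le a(R+1)+b\big(r-C(R+1)\big)\le ar/C\le a\rho .$$
Elsewhere $L\le a\rho$ by concavity.

On $\{\rho\ge R\}$ we have $H_j^{c,t}=a\rho-\kappa$, where the constant $\kappa$ satisfies a bound $|\kappa|\le\kappa_j$ independent of $R,c,t$. Replace $H_j^{c,t}$ there by $L-\kappa$. The result is admissible, of slope $b$. The added function $L-a\rho$ does not depend on $c$ or $t$, so monotonicity in these parameters is preserved.

Each new orbit lies in the bend of $\ell$, or is constant, or lies in the bend of $m$. Its action is therefore at most
$$\max\{a'(R+1),\,Cb(R+2)\}-aR+\kappa_j,$$
which is negative for large $R$.

On $\{\rho\ge R\}$ the bent Hamiltonian is at least
$$br+(a-Cb)R-2Cb-\kappa_j .$$
The bent Hamiltonians of stage $j-1$ are uniformly bounded above by $b_{j-1}r+\mathrm{const}$. So we can choose $R=R_j$ inductively, so large that on $\{\rho\ge R_j\}$ the Hamiltonians of stage $j$ exceed both $b_jr$ and those of stage $j-1$. On $\{\rho\le R_j\}$ stage $j$ is unchanged, and bending only lowered stage $j-1$. Hence monotonicity in $j$ is preserved. So is cofinality, because $b_jr\ge B(\rho-c)_+$ for large $j$.

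All of §4 now applies. It gives (4) for $1\le c\le C$, and it gives (5). It remains to compare $\{\rho\le1\}$ with $W$. The inclusions
$$W\subset\{\rho\le1\}\subset\{r\le C\}\subset\{\rho\le C\}$$
induce maps
$$S(\{\rho\le C\})\xrightarrow{f_1}S(\{r\le C\})\xrightarrow{f_2}S(\{\rho\le1\})\xrightarrow{f_3}S(W).$$
The composite $f_2f_1$ is an isomorphism by (4) for $\alpha$. The composite $f_3f_2$ is an isomorphism by (4) for $\alpha_0$, which did not require nondegeneracy. So $f_2$ is both surjective and injective, and hence $f_3$ is an isomorphism. Together with (5), this proves Theorem 1, and with it Corollary 2. $\square$

## References

[A] M. Abouzaid, *Symplectic cohomology and Viterbo's theorem*, arXiv:1312.3354.

[AS] A. Abbondandolo, M. Schwarz, *On the Floer homology of cotangent bundles*, Comm. Pure Appl. Math. 59 (2006).

[BM] F. Bourgeois, K. Mohnke, *Coherent orientations in symplectic field theory*, Math. Z. 248 (2004).

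[BO1] F. Bourgeois, A. Oancea, *Symplectic homology, autonomous Hamiltonians, and Morse–Bott moduli spaces*, Duke Math. J. 146 (2009); arXiv:0704.1039.

[BO2] F. Bourgeois, A. Oancea, *$S^1$-equivariant symplectic homology and linearized contact homology*, Int. Math. Res. Not. (2017); arXiv:1212.3731.

[CFHW] K. Cieliebak, A. Floer, H. Hofer, K. Wysocki, *Applications of symplectic homology II: stability of the action spectrum*, Math. Z. 223 (1996).

[F] E. Fender, *Local symplectic homology of Reeb orbits*, arXiv:2010.01438.

[G] J. Gutt, *The positive equivariant symplectic homology as an invariant for some contact manifolds*, J. Symplectic Geom. 15 (2017); arXiv:1503.01443.

[GG] V. Ginzburg, B. Gürel, *Lusternik–Schnirelmann theory and closed Reeb orbits*, Math. Z. 295 (2020); arXiv:1601.03092.

[KL] E. Kerman, F. Lalonde, *Length minimizing Hamiltonian paths for symplectically aspherical manifolds*, Ann. Inst. Fourier 53 (2003).

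[KvK] M. Kwon, O. van Koert, *Brieskorn manifolds in contact topology*, Bull. Lond. Math. Soc. 48 (2016).

[P] M. Poźniak, *Floer homology, Novikov rings and clean intersections*, in Northern California Symplectic Geometry Seminar, Amer. Math. Soc., 1999.

[S] P. Seidel, *A biased view of symplectic cohomology*, in Current Developments in Mathematics 2006, International Press, 2008.

[V] C. Viterbo, *Functors and computations in Floer homology with applications, I*, Geom. Funct. Anal. 9 (1999).

[Z] J. Zhao, *Periodic symplectic cohomologies*, arXiv:1405.2084.
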